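\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\op}{{\rm op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\it\theenumi})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
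\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Structure theorems for Hopf algebroids]{Structure theorems for both cyclic theories of Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebroids, Hopf-cyclic (co)homology, cyclic duality, formal groupoids, Lie-Rinehart algebras}

\begin{document}

\begin{abstract}
We express both the Hopf-cyclic cohomology and the dual Hopf-cyclic homology of an arbitrary commutative or cocommutative Hopf algebroid in terms of Hochschild theory. For one of the two theories, this removes the flatness and projectivity assumptions from the structure theorem of Kowalzig and Posthuma. In characteristic zero, the other theory is a direct sum of Hochschild groups of the derived infinitesimal neighbourhoods of the units. Over a general ring these groups form a spectral sequence, which need not degenerate. The examples include singular groupoid schemes, arbitrary Lie-Rinehart algebras, and connected Hopf algebras.
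\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A groupoid has a global cohomology, which is that of its nerve, and an infinitesimal one, which only depends on a formal neighbourhood of the units. For a Lie group, these are differentiable cohomology and Lie algebra cohomology. Hopf algebroids, the algebraic counterparts of groupoids, likewise carry two cyclic theories. The first is the {\em Hopf-cyclic cohomology} $HC^\bull(\calH)$, which goes back to Connes and Moscovici \cite{CM}. The second is the {\em dual Hopf-cyclic homology} $HC_\bull(\calH)$, obtained from the first by cyclic duality. For Hopf algebroids with involutive antipode, both were developed by Kowalzig and Posthuma \cite{KP}.

The structure theorem of that paper \cite[Thm.~2.16]{KP} states that
\begin{equation}\label{old}\tag{1}
HC^n(\calH)\cong\bigoplus_{i\geq0}HH^{n-2i}(\calH),\quad\mbox{resp.}\quad
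HC_n(\calH)\cong\bigoplus_{i\geq0}HH_{n-2i}(\calH),
\end{equation}
if $\calH$ is commutative and flat, resp.\ cocommutative and projective, over its base algebra. It extends results of Karoubi \cite{Ka} for groups and of Khalkhali and Rangipour \cite{KR1,KR2} for Hopf algebras.

In each of the two cases, this leaves open the other cyclic theory, which is the one that differs from its own Hochschild theory. As far as we know, it has only been computed in classes of examples. For enveloping algebras of Lie algebras, its periodic version is Lie algebra homology \cite{CM}. This was extended to Lie-Rinehart algebras that are projective over the base, and to their jet spaces, in \cite[Thms.~3.13 and 3.21]{KP}, with coefficients added for the former in \cite{KK2}. For the pair groupoid of a possibly singular affine variety, it is algebraic de Rham cohomology by Feigin and Tsygan \cite{FT}, and Bhatt \cite{Bh} identified the latter with the cohomology of the completed Amitsur complex.

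In this paper we prove a structure theorem for both theories (Theorem \ref{main}). First, \eqref{old} holds over any ground ring, with coefficients, and without flatness or projectivity. Second, if the ground ring contains $\Q$, then {\em every} commutative, resp.\ cocommutative, Hopf algebroid satisfies
\begin{equation}\label{new}\tag{2}
HC_n(\calH)\cong\bigoplus_{p=0}^n\bH^{2p-n}_{(p)}(\calH),\quad\mbox{resp.}\quad
HC^n(\calH)\cong\bigoplus_{p=0}^n\bH_{2p-n}^{(p)}(\calH).
\end{equation}
On the right hand side stand the Hochschild groups, of the {\em opposite} variance, of the derived $p$-th infinitesimal neighbourhood of the units. Third, in the periodic theory no derived functors are needed for commutative Hopf algebroids of finite type over a Noetherian base, however singular, nor for connected cocommutative ones. In these two cases
\begin{equation}\label{per}\tag{3}
HP_n(\calH)\cong\prod_{i\in\Z}HH^{n+2i}(\widehat\calH),\quad\mbox{resp.}\quad
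HP^n(\calH)\cong\bigoplus_{i\in\Z}HH_{n+2i}(\calH),
\end{equation}
where $\widehat\calH$ is the formal completion along the units. Thus each cyclic theory is governed by the Hochschild theory of the other one near the units.

One might hope for \eqref{new} over any ring, or for \eqref{per} with the ordinary completion or connected part of any (co)commutative Hopf algebroid. We show that both hopes are false. What remains of \eqref{new} over a general ring is a spectral sequence.

The proofs rest on the observation that the cocyclic or cyclic module of a (co)commutative Hopf algebroid extends to a functor on finite sets. The cyclic homology of such functors and its Hodge decomposition are due to Loday \cite[Ch.~6]{Lo}, and their study by projective resolutions to Pirashvili \cite{Pi}. Our derived neighbourhoods are polynomial approximations in the spirit of \cite{JM}; for the link between such approximations and de Rham cohomology of commutative algebras, cf.\ \cite{BEJM}. The second tool is the harmonic decomposition of Cuntz and Quillen \cite{CQ}, in the form used by Ginzburg and Schedler \cite{GS}. It implies that in characteristic zero cyclic duality interchanges the Hochschild differential and Connes' operator, up to rescaling. This step needs no (co)commutativity.

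\medskip
\noindent{\bf Outline.}
In \S\ref{one} we fix notation, attach functors on finite sets to commutative and cocommutative Hopf algebroids, and identify their polynomial quotients. Section \ref{two} compares the two mixed complexes of a cocyclic object (\S\ref{duality}), proves \eqref{old}, \eqref{new} and \eqref{per} for functors on finite sets (\S\S\ref{splitting}--\ref{completion}), and translates the results back (\S\ref{translate}). Section \ref{three} contains the applications and the counterexamples.

\section{Hopf Algebroids and Finite Sets}\label{one}

\subsection{Preliminaries}
Let $k$ be a commutative ring, and let $\calA$ be either $\Mod(k)$ or $\Mod(k)^\op$. Both are abelian categories with enough projectives and with exact products and coproducts. In both, a levelwise quasi-isomorphism between towers of complexes with epimorphic transition maps induces a quasi-isomorphism of the limits. Working in $\calA$ allows us to treat commutative and cocommutative Hopf algebroids at once. Proofs in $\calA$ are written with elements, but only involve natural operators, kernels and cokernels.

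Let $Y^\bull$ be a cocyclic object in $\calA$, with operators $\delta_i,\sigma_i,\tau$. Its {\em cyclic dual} $Y_\bull$ has the same terms, and its operators on $Y^n$ are
\[
d_0=\sigma_{n-1}\tau,\quad d_i=\sigma_{i-1}\ \ (1\leq i\leq n),\quad s_i=\delta_i\ \ (0\leq i\leq n),\quad t=\tau^{-1}.
\]
If $\calH$ is a Hopf algebroid with involutive antipode, then $C^\bull(\calH)$ is a cocyclic module whose cyclic dual is $C_\bull(\calH)$ \cite[Thms.~2.1 and 2.10]{KP}. These define the two cyclic theories of $\calH$.

Write $\beta=\sum(-1)^i\delta_i$ and $b=\sum(-1)^id_i$, and put
\[
N^n=\bigcap_{i<n}\ker\sigma_i,\qquad D^n=\sum_{i<n}\im\delta_i\qquad\mbox{inside }Y^n.
\]
The Dold-Kan theorem for $Y_\bull$ gives $Y^n=N^n\oplus D^n$. Hence $N^n\cong Y^n/D^n$ is at the same time the space of normalised cochains of $Y^\bull$ and of normalised chains of $Y_\bull$. Both summands are stable under $b$ and $\beta$. Only $\beta D\subset D$ is not standard; it follows from
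\begin{equation}\label{betamod}
\beta\equiv(-1)^{n+1}\delta_{n+1}\mod D^{n+1},\qquad \delta_{n+1}\delta_i=\delta_i\delta_n\quad(i\leq n).
\end{equation}
With $\lambda=(-1)^n\tau$ on $Y^n$, Connes' operators of $Y^\bull$ and $Y_\bull$ are given on $N^n$ by
\[
B'=\sum_{i=0}^{n-1}\lambda^id_0\qquad\mbox{and}\qquad B\equiv\beta\sum_{i=0}^n\lambda^i\mod D^{n+1},
\]
respectively. As the extra degeneracy $ts_n$ equals $\delta_{n+1}\tau^{-1}$, our $B$ is minus the usual operator, which affects no homology group.

The mixed complex $(N,\beta,B')$ computes $HH^\bull(Y)$ and $HC^\bull(Y)$, and $(N,b,B)$ computes $HH_\bull(Y)$ and $HC_\bull(Y)$. The periodic theories are the (co)homologies of $\Z/2$-graded complexes:
\[
HP^\bull(Y)=H\Big(\bigoplus_nN^n,\beta+B'\Big),\qquad HP_\bull(Y)=H\Big(\prod_nN^n,b+B\Big).
\]

\begin{remark}\label{double}
Let $X^\bull$ be a cocyclic $k$-module. Its dual $X_\bull$ is a cocyclic object $Y^\bull$ of $\Mod(k)^\op$. By the cocyclic relations, $Y_\bull$, read in $\Mod(k)$, has the operators $\tau\delta_i\tau^{-1}$, $\tau\sigma_i\tau^{-1}$ and $\tau$, so it is isomorphic to $X^\bull$. Passing to $\Mod(k)^\op$ therefore exchanges the two theories, and also sums with products.
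\end{remark}

\subsection{Functors on finite sets}
Let $\Fin$ be the category of nonempty finite sets, and $[n]=\{0,\ldots,n\}$. A {\em $\Fin$-object} is a functor $Y:\Fin\to\calA$. It defines a cocyclic object $Y^n=Y([n])$, in which $\delta_i$ and $\sigma_i$ come from the usual monotone maps and $\tau$ from $j\mapsto j-1$ modulo $n+1$.

For $i<n$, let $r_i:[n]\to[n]$ send $i$ to $n$ and fix all other points. The $r_i$ are commuting idempotents, and $Y(r_i)$ has the same image as $\delta_i$. Hence
\[
N^n(Y)\cong\pi_nY([n]),\qquad\mbox{where }\pi_n=\prod_{i<n}(1-r_i).
\]
We say that $Y$ has {\em degree $\leq p$} if $N^n(Y)=0$ for $n>p$. Let $F^pY$ be the subfunctor generated by all $\pi_nY([n])$ with $n\geq p$, and put
\[
Y_{\leq p}=Y/F^{p+1}Y,\qquad\widehat Y=\varprojlim Y_{\leq p}.
\]
Then $Y_{\leq p}$ is the largest quotient of degree $\leq p$, and its formation commutes with coproducts. We write $F^pN=N(F^pY)$, and note that $F^nN^n=N^n$.

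\subsection{Commutative Hopf algebroids}\label{comm}
Let $\calH$ be a commutative Hopf algebroid over $A$ as in \cite[\S2.6]{KP}, that is, the coordinate ring of an affine groupoid scheme. For $S\in\Fin$, let $R(S)$ be the ring representing families of arrows $(g_{ij})_{i,j\in S}$ with $g_{ij}g_{jl}=g_{il}$. This is covariant in $S$.

The coordinates $g_{01},\ldots,g_{n-1,n}$ identify $R([n])$ with $C^n(\calH)=\calH^{\otimes_An}$, compatibly with cofaces and codegeneracies. The cocyclic operator of \cite{KP} sends $h^1\otimes\cdots\otimes h^n$ to
\[
(Sh^1)\cdot(h^2\otimes\cdots\otimes h^n\otimes1)=h^1(g_{n0})\,h^2(g_{01})\cdots h^n(g_{n-2,n-1}),
\]
so it is induced by $j\mapsto j-1$. Thus $C^\bull(\calH)$ is the cocyclic module of the $\Fin$-object $R$.

More generally, let $M$ be an $\calH$-comodule. The $g_{ij}$ identify the pull-backs of $M$ along the vertex maps $A\to R(S)$ with each other. This gives an $R(S)$-module $Y(S)$, functorial in $S$. The theories of $\calH$ with coefficients in $M$ are by definition those of $Y$.

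\begin{lemma}\label{adic}
Let $I(S)$ be the kernel of $R(S)\to R([0])=A$. Then $F^pY=I^pY$.
\end{lemma}

\begin{proof}
Fix $s_0\in S$. The coordinates $g_{s_0s}$ identify $Y(S)$ with $M\otimes_A\bigotimes_{s\neq s_0}\calH$, all tensor products being taken over the source map. Write $\calH=A\oplus\calH^+$ with $\calH^+=\ker\epsilon$. For $S=[n]$ and $s_0=n$, the map $r_i$ applies $\epsilon$ to the $i$-th factor. Hence
\[
\pi_nY([n])=M\otimes_A(\calH^+)^{\otimes_An}\subset I^nY([n]),
\]
and $F^pY\subset I^pY$. Conversely, $I^pY(S)$ is spanned by products $m\,h^1(g_{s_0s_1})\cdots h^n(g_{s_0s_n})$ with $n\geq p$ and $h^j\in\calH^+$. Such a product is the image of $m\otimes h^1\otimes\cdots\otimes h^n\in\pi_nY([n])$ under the map $j-1\mapsto s_j$, $n\mapsto s_0$.
\end{proof}

So $Y_{\leq p}$ describes the $p$-th infinitesimal neighbourhood of the units in the nerve, and $\widehat Y$ is the cobar complex of the formal groupoid. We write $HH^\bull(\widehat\calH,M)$ for $HH^\bull(\widehat Y)$.

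\subsection{Cocommutative Hopf algebroids}\label{cocomm}
Let $\calH$ be a cocommutative Hopf algebroid over a commutative algebra $A$, so that source and target maps agree. A left Hopf algebroid suffices for what follows. Left $\calH$-modules form a symmetric monoidal category under $\otimes_A$, in which $\calH$ is a cocommutative counital coalgebra. For a right $\calH$-module $M$ we therefore obtain a contravariant functor
\[
X(S)=M\otimes_\calH\calH^{\otimes_AS},
\]
that is, a $\Fin$-object $Y$ in $\Mod(k)^\op$.

Let $M=A$, with the right action given by an involutive antipode. By \cite[\S2.2]{KP}, the cocyclic module $C^\bull(\calH)$ is $X([\bullet])$ with the following operators: the cofaces apply the coproduct to one factor (the last one to the first factor, followed by a rotation), $\sigma_i$ applies the counit to the factor $i+1$, and $\tau$ moves the first factor to the end. In the cyclic dual, $d_i$ applies the counit and $s_i$ the coproduct to the factor $i$, and $t$ is induced by $j\mapsto j-1$. Hence $Y^\bull$ is $C_\bull(\calH)$, and $Y_\bull$ is $C^\bull(\calH)$ by Remark \ref{double}.

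For general $M$, the same formulae define the theories with coefficients in $M$. The cocyclic module is that of \cite{KK2} for the trivial coaction on $M$.

Read in $\Mod(k)$, the quotient $Y_{\leq p}$ is the subfunctor
\[
X_{\leq p}(S)=\{x\in X(S)\mid X(f\pi_n)x=0\mbox{ for all }n>p\mbox{ and }f:[n]\to S\},
\]
and $\widehat Y$ is the union of the $X_{\leq p}$.

\begin{definition}
Let $\nu(h)=h-\epsilon(h)1$, and let $\Delta^{(q)}:\calH\to\calH^{\otimes_Aq}$ be the iterated coproduct. We call $\calH$ {\em connected} if for each $h$ one has $\nu^{\otimes q}\Delta^{(q)}h=0$ for all large $q$.
\end{definition}

\begin{lemma}\label{conn}
If $\calH$ is connected, then $Y=\widehat Y$.
\end{lemma}

\begin{proof}
Let $x=m\otimes h^0\otimes\cdots\otimes h^r$, and choose $c$ such that $\nu^{\otimes q}\Delta^{(q)}h^j=0$ for all $j$ and all $q\geq c$. Let $p_j$ be the projection of the coalgebra $\calH^{\otimes_A[r]}$ onto its $j$-th factor. For $f:[n]\to[r]$, the operator $f\pi_n$ acts on this coalgebra by
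\[
\big((p_{f(0)}-p_{f(n)})\otimes\cdots\otimes(p_{f(n-1)}-p_{f(n)})\otimes p_{f(n)}\big)\Delta^{(n+1)}.
\]
Since $p_i-p_j=\nu p_i-\nu p_j$, this is a signed sum of maps which distribute iterated coproducts of $h^0,\ldots,h^r$ over $n+1$ slots and then apply $\nu$ in the first $n$ slots. If $n\geq(r+1)c$, some $h^j$ occupies at least $c$ of these $n$ slots. Writing the identity of the last slot as $\nu+\epsilon(\cdot)1$, we see that every term vanishes. So $x\in X_{\leq(r+1)c}$.
\end{proof}

\section{The Structure Theorems}\label{two}

\subsection{Cyclic duality and the two mixed complexes}\label{duality}
Let $Y$ be any cocyclic object in $\calA$. The {\em Karoubi operator} $\kappa=1-b\beta-\beta b$ on $N$ commutes with $b$ and $\beta$. Put $[m]_\kappa=1+\kappa+\cdots+\kappa^{m-1}$.

\begin{theorem}\label{swap}
On $N^n$ one has $B=[n+1]_\kappa\beta$ and $B'=[n]_\kappa b$. If $\Q\subset k$, there is a natural map $\Phi:N\to N$ of degree zero with
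\[
\Phi\beta=B\Phi,\qquad\Phi B'=b\Phi,
\]
which is a natural homotopy equivalence $(\bigoplus_nN^n,\beta+B')\to(\bigoplus_nN^n,b+B)$. In particular, there is a natural map $\chi:HP^\bull(Y)\to HP_\bull(Y)$, induced by $\Phi$ and the map from the sum to the product.
\end{theorem}

\begin{remark}
That $N$ carries both differentials is due to Dwyer and Kan \cite{DK}. For algebras, the formula for $B$ and the decomposition used below are from \cite{CQ}, and $[n]_\kappa b$ is the operator $\mathbf i$ that Ginzburg and Schedler use to compute periodic cyclic homology \cite{GS}. See \cite{Ge} for these operators on general duplicial modules. What we add to these works is only that $\mathbf i$ is Connes' operator of the cyclic dual. We include the whole argument for completeness.
\end{remark}

\begin{proof}
Let $x\in N^n$. One has $d_0\delta_{n+1}=\tau$, $d_{n+1}\delta_{n+1}=\id$, and $d_i\delta_{n+1}x=\delta_n\sigma_{i-1}x=0$ for $1\leq i\leq n$. With \eqref{betamod}, this gives $b\beta x\equiv x-\lambda x$, and therefore
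\begin{equation}\label{kappa}
\kappa x\equiv\lambda x-(-1)^n\delta_nbx\mod D^n.
\end{equation}
The $b$-cycles in $N$ are the elements killed by all faces, so they are stable under $\lambda$. By \eqref{kappa}, $\kappa=\lambda$ on them. As $b=d_0$ on $N$, we get
\[
B'=[n]_\kappa b,\qquad\kappa^nb=b\qquad\mbox{on }N^n.
\]
Next, $\sum_{i\leq n}\im\delta_i\subset Y^n$ is stable under $\lambda$, and $\beta$ maps it into $D^{n+1}$ by \eqref{betamod}. Modulo this subobject $\kappa\equiv\lambda$, again by \eqref{kappa}. Hence
\[
B=[n+1]_\kappa\beta,\qquad\kappa^{n+1}\beta=\beta\qquad\mbox{on }N^n.
\]
Since $1-\kappa=b\beta+\beta b$, it follows that $(1-\kappa)^2[n]_\kappa[n+1]_\kappa=0$ on $N^n$ for $n\geq1$. On $N^0$ one has $\kappa=1$ by \eqref{kappa}.

Now let $\Q\subset k$. Then $N=N_0\oplus N_1$, where $N_0=\ker(1-\kappa)^2$ and $1-\kappa$ is invertible on $N_1$. This decomposition is natural and stable under $b$ and $\beta$. On $N_1$, the identities above give $B=B'=0$, while $b$ and $\beta$ are contracted by $(1-\kappa)^{-1}\beta$ and $(1-\kappa)^{-1}b$, respectively. On $N_0$, every $[m]_\kappa$ with $m\geq1$ is invertible, so $\kappa\beta=\beta$ and $\kappa b=b$. Thus $B=(n+1)\beta$ and $B'=nb$ on $N^n_0$. Let $\Phi$ be $n!$ on $N_0^n$ and zero on $N_1$.
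\end{proof}

\subsection{The splitting of cyclic cohomology}\label{splitting}
From now on $Y$ is a $\Fin$-object.

\begin{proposition}\label{split}
Over any $k$, there are natural operators $\varphi_j:N^{m+2j}\to N^m$ for $j\geq0$, with $\varphi_0=\id$ and
\begin{equation}\label{phi}
\varphi_j\beta=\beta\varphi_j+B'\varphi_{j-1}\qquad(j\geq1).
\end{equation}
Consequently, there are natural isomorphisms
\[
HC^n(Y)\cong\bigoplus_{i\geq0}HH^{n-2i}(Y),\qquad HP^n(Y)\cong\bigoplus_{i\in\Z}HH^{n+2i}(Y).
\]
\end{proposition}

\begin{proof}
We work in the linearised category $\Z\Fin$. The projector $e_n$ onto $N^n$ along $D^n$ is an element of it, and so are $\beta$ and $B'$. By Yoneda's lemma, identities between them that are valid for all $Y$ hold in $\Z\Fin$. By an operator $N^n\to N^m$ we mean an element of $e_m\Z\Fin([n],[m])e_n$.

For $f:[n]\to[m]$, define $c(f):[n+1]\to[m]$ by $0\mapsto0$ and $i+1\mapsto f(i)$. If $n\geq1$, then $c(f)\beta+c(f\beta)=f$. Since $e$ commutes with $\beta$, any operator $\psi:N^n\to N^m$ with $n\geq1$ and $\psi\beta=0$ satisfies $\psi=\big(e_mc(\psi)e_{n+1}\big)\beta$.

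We construct $\varphi_j$ by induction on $j$ and, for fixed $j$, on the target degree $m$. Components with negative $m$ or $j$ are zero. The right hand side of \eqref{phi} is an operator $\psi:N^{m+2j-1}\to N^m$ that is already defined, and by induction
\[
\psi\beta=\beta(\beta\varphi_j+B'\varphi_{j-1})+B'(\beta\varphi_{j-1}+B'\varphi_{j-2})=0.
\]
As $m+2j-1\geq1$, we can solve $\varphi_j\beta=\psi$.

The sum $\varphi=\sum_j\varphi_j$ is a unitriangular automorphism of $\bigoplus_{i\geq0}N^{n-2i}$ and of $\bigoplus_nN^n$, and $\varphi\beta=(\beta+B')\varphi$.
\end{proof}

\subsection{Cyclic homology as a derived functor}\label{derived}
Define
\[
E^n(Y)=N^n/(F^{n+1}N^n+\beta F^nN^{n-1})=H^n\big(N(F^nY/F^{n+1}Y),\beta\big),
\]
with projection $\rho:N^n\to E^n$. The operator $\beta$ induces a differential $d:E^n\to E^{n+1}$. Since $F^nN^n=N^n$, we have $bN^n\subset F^nN^{n-1}$, so $\rho b=0$ and $\rho\beta b=0$. Hence $\rho\kappa=\rho$, and Theorem \ref{swap} gives
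\begin{equation}\label{rho}
\rho b=0,\qquad\rho\beta=d\rho,\qquad\rho B=(n+1)\,d\rho\quad\mbox{on }N^n.
\end{equation}
For the pair groupoid of a smooth affine variety, $(E,d)$ is the de Rham complex. We write $E^{\leq p}$ for the quotient complex $E^0\to\cdots\to E^p$.

For $T\in\Fin$, let $P_T(S)=\Z[S]^{\otimes T}$ be the free abelian group on the maps $T\to S$. Call a $\Fin$-object {\em free} if it is a coproduct of objects $V\otimes P_T$ with $V\in\calA$ projective. By Yoneda's lemma, free objects are projective and every $\Fin$-object is a quotient of one.

\begin{lemma}\label{free}
Let $P$ be free, and let $k$ be arbitrary.
\begin{enumerate}
\item For each $p$, the map $\rho:(N(P_{\leq p}),\beta)\to(E^{\leq p}(P),d)$ is a quasi-isomorphism.
\item There is an isomorphism of complexes $\alpha:(E(P),d)\to(HH_\bull(P),B)$, natural in $P$, such that $\rho\alpha=n!$ in degree $n$.
\end{enumerate}
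\end{lemma}

\begin{proof}
We first consider the functor $P_T$ itself, with values in abelian groups. Let $J(S)=\ker(\Z[S]\to\Z)$, and denote the basis of $\Z[S]$ by $\langle s\rangle$. The group $J([n])$ has the basis $v_i=\langle i\rangle-\langle n\rangle$, $i<n$. In $J([n])^{\otimes q}$, the image of $\delta_i$ for $i<n$ is spanned by the basis tensors not involving $v_i$. So $J^{\otimes q}$ has degree $\leq q$, and $N^q(J^{\otimes q})$ has the basis $v_{w(0)}\otimes\cdots\otimes v_{w(q-1)}$, where $w$ runs through the group $\Sigma_q$ of permutations of $\{0,\ldots,q-1\}$.

Let $G^q\subset P_T$ be spanned by the tensors with at least $q$ factors in $J$. Then $G^q/G^{q+1}$ is a finite sum of copies of $J^{\otimes q}$, so $P_T/G^q$ has degree $<q$ and $F^q\subset G^q$. Conversely, for fixed $s\in S$, the group $G^q(S)$ is spanned by tensors with $n\geq q$ factors of the form $\langle s'\rangle-\langle s\rangle$ and all other factors $\langle s\rangle$. Such a tensor is the image of a tensor in $P_T([n])$ with factors $v_0,\ldots,v_{n-1}$ and all other factors $\langle n\rangle$, which is fixed by $\pi_n$. Hence $F^q=G^q$. In particular, the filtration is finite.

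The complex $N(J)$ is $\Z$ in degree one. By the Eilenberg-Zilber theorem, in its simplicial and its cosimplicial form, $N(J^{\otimes q})$ is homotopy equivalent to $\Z$ in degree $q$, both for $b$ and for $\beta$. Filter $E^{\leq p}$ by degree. Then $\rho$ is a filtered map which is a quasi-isomorphism on the graded pieces, and this proves {\it i}) for $P_T$.

The element $\sum_w\operatorname{sgn}(w)\,v_{w(0)}\otimes\cdots\otimes v_{w(q-1)}$ is indivisible, and all faces kill it because $\bigwedge^qJ([q-1])=0$. It therefore generates the $b$-homology of $N(J^{\otimes q})$. For the same reason, the projection onto $\bigwedge^qJ([q])\cong\Z$ kills the images of all cofaces, so it identifies the $\beta$-cohomology with $\bigwedge^qJ([q])$. This projection sends our generator to $q!$ times a generator.

Now $F^{n+1}N$ has no $b$-homology in degrees $\leq n$, and $N/F^nN$ vanishes in degrees $\geq n$. Hence $HH_n(P_T)\cong HH_n(F^n/F^{n+1})$. We conclude that
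\[
\rho:HH_n(P_T)\longrightarrow E^n(P_T)
\]
is $n!$ times an isomorphism of free abelian groups, and that $\Sigma_n$ acts on $E^n(P_T)$ by the sign character.

Consider $a_n=\sum_{w\in\Sigma_n}\operatorname{sgn}(w)w$, acting on $N^n=Y^n/D^n$ with the point $n$ fixed. For $0<i<n$, the face $d_i$ identifies $i-1$ with $i$, so $d_ia_n=0$. Moreover $d_0=d_nw$ for an $n$-cycle $w\in\Sigma_n$, so $d_0a_n=(-1)^{n-1}d_na_n$. Thus $ba_n=0$. On $P_T$ we have $\rho a_n=n!\rho$, and $\rho$ is injective on $HH_n$. Therefore
\begin{equation}\label{alpha}
\alpha(\rho x)=[a_nx]
\end{equation}
is well-defined and satisfies $\rho\alpha=n!$, so it is an isomorphism. By \eqref{rho}, $\rho B\alpha=(n+1)!\,d=\rho\alpha d$, whence $B\alpha=\alpha d$.

All complexes used for $P_T$ are bounded, and their terms and homology groups are finitely generated and free. So the assertions persist after tensoring with $V$, and then after taking coproducts. Naturality in $P$ is clear from \eqref{alpha}.
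\end{proof}

\begin{definition}\label{defH}
Choose a free resolution $P_\bull\to Y$. Let $K_{(p)}$ be the total cochain complex of $\big(N((P_\bull)_{\leq p}),\beta\big)$, with $N^m$ of $(P_j)_{\leq p}$ in degree $m-j$, and let $K_{(\infty)}=\varprojlim K_{(p)}$. For $0\leq p\leq\infty$ and $m\in\Z$, put
\[
\bH^m_{(p)}(Y)=H^m(K_{(p)}).
\]
\end{definition}

These groups are functorial in $Y$, since resolutions and maps between them are unique up to homotopy. They are the derived versions of $HH^m(Y_{\leq p})$ and $HH^m(\widehat Y)$, to which they map. For finite $p$, they vanish when $m>p$.

\begin{theorem}\label{hodge}
Let $Y$ be any $\Fin$-object.
\begin{enumerate}
\item There is a natural spectral sequence converging to $HC_\bull(Y)$, whose first page in filtration $p$ and total degree $n$ is $\bH^{2p-n}_{(p)}(Y)$, for $0\leq p\leq n$.
\item If $\Q\subset k$, there are natural isomorphisms
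\[
HC_n(Y)\cong\bigoplus_{p=0}^n\bH_{(p)}^{2p-n}(Y),\qquad HP_n(Y)\cong\prod_{p\in\Z}\bH_{(\infty)}^{2p-n}(Y).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
As $N$ is exact, $\Tot N(P_\bull)\to N(Y)$ is a quasi-isomorphism of mixed complexes for $(b,B)$. So $HC_\bull(Y)$ is the homology of $\bigoplus_{i,j\geq0}N(P_j)u^{-i}$, where $u$ has degree $-2$ and the differential is the sum of $b+uB$ and that of $P_\bull$, with the usual signs. By Lemma \ref{free}~{\it i}), we have quasi-isomorphisms
\begin{equation}\label{KE}
K_{(p)}\longrightarrow\Tot E^{\leq p}(P_\bull),\qquad K_{(\infty)}\longrightarrow\varprojlim_p\Tot E^{\leq p}(P_\bull).
\end{equation}

{\it i}) Let $W^qN\subset N$ consist of everything in degrees $>q$ and of the $b$-cycles in degree $q$. Then $BW^q\subset W^{q+1}$, so the $\bigoplus_{i,j}W^{p-i}N(P_j)u^{-i}$ form a decreasing filtration by subcomplexes. Its zeroth step is the whole complex, and its $p$-th step vanishes in degrees $<p$. Sending cycles to their classes is a quasi-isomorphism from the $p$-th graded piece to the total complex of $(HH_m(P_j),B)_{0\leq m\leq p}$, in which $HH_m(P_j)$ has degree $2p-m+j$. By Lemma \ref{free}~{\it ii}) and \eqref{KE}, the homology of the latter in degree $n$ is $\bH^{2p-n}_{(p)}(Y)$.

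{\it ii}) Let $\mu=\rho/m!$ on $N^m$. By \eqref{rho}, this is a map of mixed complexes $(N,b,B)\to(E,0,d)$. For free objects it is a quasi-isomorphism, as $\mu\alpha=\id$. We may therefore replace $N(P_j)$ by $E(P_j)$ in the cyclic and in the periodic complex.

The differential now preserves the number $p=m+i$ attached to $E^m(P_j)u^{-i}$, and this term has degree $2p-(m-j)$. In the cyclic complex $i\geq0$, that is $m\leq p$, so the summand with index $p$ is a shift of $\Tot E^{\leq p}(P_\bull)$. In the periodic complex $i$ is arbitrary and one takes products, so the factor with index $p\in\Z$ is a shift of $\varprojlim_q\Tot E^{\leq q}(P_\bull)$. The claim follows from \eqref{KE}.
\end{proof}

\subsection{The approach via completion}\label{completion}
For the periodic theory, the two preceding tools \S\ref{duality} and \S\ref{splitting} give a formula without resolutions.

\begin{proposition}\label{complete}
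Let $\Q\subset k$. If $Y\to\widehat Y$ induces an isomorphism on $HH_\bull$, then
\[
HP_n(Y)\cong\prod_{i\in\Z}HH^{n+2i}(\widehat Y),
\]
naturally in $Y$.
\end{proposition}

\begin{proof}
For each $p$, Proposition \ref{split} and Theorem \ref{swap} give a homotopy equivalence
\[
\Phi\varphi:\Big(\bigoplus_nN^n(Y_{\leq p}),\beta\Big)\longrightarrow\Big(\bigoplus_nN^n(Y_{\leq p}),b+B\Big).
\]
Its inverse and the homotopies are natural, hence compatible with the tower. The sums are finite, so their limit over $p$ is $\prod_nN^n(\widehat Y)$. This proves the formula for $HP_n(\widehat Y)$. Finally, an isomorphism on $HH_\bull$ induces one on $HP_\bull$, cf.\ \cite[\S5.1]{Lo}.
\end{proof}

The hypothesis is verified by the following variant of Quillen's convergence theorem for powers of a simplicial ideal \cite{Qu}. It needs no regularity assumption.

\begin{lemma}\label{noeth}
In the situation of \S\ref{comm}, assume that $A$ is Noetherian, that $\calH$ is essentially of finite type over $A$, and that $M$ is a finitely generated $A$-module. Then $HH_\bull(Y)\cong HH_\bull(\widehat Y)$.
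\end{lemma}

\begin{proof}
The faces and degeneracies of the cyclic dual come from maps of finite sets. Hence
\[
\mathcal R_n=\bigoplus_{p\geq0}I([n])^p,\qquad\mathcal M_n=\bigoplus_{p\geq0}I([n])^pY([n])
\]
form a simplicial graded ring and a simplicial graded module over it. Each $R([n])$ is Noetherian, so $\mathcal R_n$ is Noetherian and $\mathcal M_n$ is finitely generated. Also $\mathcal R_0=A$ is concentrated in degree $p=0$.

The module $Z_n=\bigcap_{i=0}^n\ker d_i\subset\mathcal M_n$ is an $\mathcal R_n$-submodule. So is $d_0\big(\bigcap_{i\geq1}\ker d_i\big)\subset Z_n$, because $d_0:\mathcal R_{n+1}\to\mathcal R_n$ is onto. Their quotient
\[
H_n(\mathcal M)=\bigoplus_{p\geq0}HH_n(I^pY)
\]
is thus a finitely generated graded $\mathcal R_n$-module.

For $x\in Z_n$, $r\in\mathcal R_n$ and $0\leq i<n$, the simplicial identities give
\[
b\big(s_{i+1}(r)\,s_i(x)\big)=(-1)^i(s_id_ir-r)\,x.
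\]
So $r$ and $s_id_ir$ act in the same way on $H_n(\mathcal M)$. The operator $s_id_i$ corresponds to the monotone map of $[n]$ that sends $i$ to $i+1$ and fixes the other points. A composite of these maps is constant, so a composite of the operators factors through $\mathcal R_0$. Hence all elements of positive degree in $\mathcal R_n$ act as zero, and finite generation gives $HH_n(I^pY)=0$ for large $p$.

It follows that, for each $n$, the map $HH_n(Y)\to HH_n(Y/I^pY)$ is bijective for large $p$. Lemma \ref{adic} and the Milnor sequence finish the proof.
\end{proof}

\subsection{The case of commutative and cocommutative Hopf algebroids}\label{translate}
For commutative $\calH$, we denote the groups of Definition \ref{defH} by $\bH^m_{(p)}(\calH,M)$. For cocommutative $\calH$ they are formed in $\Mod(k)^\op$: one applies $(-)_{\leq p}$ to an injective resolution of $X$ and takes Hochschild homology. We then write $\bH_m^{(p)}(\calH,M)$. Our main result is the following.

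\begin{theorem}\label{main}
Let $\calH$ be a commutative Hopf algebroid with a comodule $M$, resp.\ a cocommutative Hopf algebroid with a right module $M$. All isomorphisms below are natural.
\begin{enumerate}
\item Over any ground ring,
\[
HC^n(\calH,M)\cong\bigoplus_{i\geq0}HH^{n-2i}(\calH,M),\quad\mbox{resp.}\quad HC_n(\calH,M)\cong\bigoplus_{i\geq0}HH_{n-2i}(\calH,M).
\]
\item If $\Q\subset k$, then in the commutative case
\[
HC_n(\calH,M)\cong\bigoplus_{p=0}^n\bH^{2p-n}_{(p)}(\calH,M),\qquad HP_n(\calH,M)\cong\prod_{i\in\Z}\bH^{n+2i}_{(\infty)}(\calH,M),
\]
and in the cocommutative case
\[
HC^n(\calH,M)\cong\bigoplus_{p=0}^n\bH_{2p-n}^{(p)}(\calH,M),\qquad HP^n(\calH,M)\cong\bigoplus_{i\in\Z}\bH_{n+2i}^{(\infty)}(\calH,M).
\]
Over any ground ring, the right hand sides of the formulae for $HC$ form the first page of a spectral sequence converging to the left hand sides.
\item Let $\Q\subset k$. If $\calH$ is commutative and essentially of finite type over a Noetherian base algebra, over which $M$ is finitely generated, then
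\[
HP_n(\calH,M)\cong\prod_{i\in\Z}HH^{n+2i}(\widehat\calH,M).
\]
If $\calH$ is cocommutative and connected, then
\[
HP^n(\calH,M)\cong\bigoplus_{i\in\Z}HH_{n+2i}(\calH,M).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the $\Fin$-object of \S\ref{comm} in $\Mod(k)$, resp.\ that of \S\ref{cocomm} in $\Mod(k)^\op$, and use Remark \ref{double}. Part {\it i}) is Proposition \ref{split}, and part {\it ii}) is Theorem \ref{hodge}. Part {\it iii}) is Proposition \ref{complete}, whose hypothesis holds by Lemma \ref{noeth}, resp.\ Lemma \ref{conn}.
\end{proof}

\section{Examples}\label{three}

\subsection{Groupoid schemes}
Theorem \ref{main}~{\it iii}) applies to every affine groupoid scheme of finite type over a field of characteristic zero. Neither the scheme of objects nor the source map has to be smooth, and the latter need not even be flat. For instance, the stabiliser group scheme of an action of an affine algebraic group on an affine variety is covered.

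For the pair groupoid $\calH=A\otimes_kA$, the dual theory is the cyclic homology of the algebra $A$ \cite[Prop.~3.1]{KP}. If $A$ is essentially of finite type over a Noetherian $\Q$-algebra $k$, we obtain
\[
HP_n(A)\cong\prod_{i\in\Z}H^{n+2i}\big(A\to\widehat{A^{\otimes2}}\to\widehat{A^{\otimes3}}\to\cdots\big),
\]
with completions along the diagonal. For affine varieties, this special case is known: it is the combination of \cite{FT} and \cite{Bh}. The present proof uses no embedding into a smooth scheme.

\subsection{Lie-Rinehart algebras}
Let $(A,L)$ be a Lie-Rinehart algebra. Its enveloping algebra $\V L$ is a cocommutative left Hopf algebroid in which the elements of $L$ are primitive, cf.\ \cite[\S3.3]{KP} and \cite{KK1}. The structure maps are defined on generators by the universal property. As in \cite{KP}, Lie-Rinehart homology is $H_\bull(L,M)=\Tor^{\V L}_\bull(M,A)$.

\begin{corollary}
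Let $\Q\subset k$. For every Lie-Rinehart algebra $(A,L)$ and every right $\V L$-module $M$,
\[
HP^n(\V L,M)\cong\bigoplus_{i\in\Z}\Tor^{(\V L,A)}_{n+2i}(M,A),
\]
where $\Tor$ is taken relative to the subalgebra $A$. If $\V L$ is flat as a left $A$-module, the summands are the groups $H_{n+2i}(L,M)$.
\end{corollary}

\begin{proof}
The algebra $\V L$ is spanned by products $aX_1\cdots X_r$ with $a\in A$ and $X_j\in L$. For $q>r$, each term of $\Delta^{(q)}(aX_1\cdots X_r)$ has a factor in $A$. So $\V L$ is connected, and Theorem \ref{main}~{\it iii}) applies.

The complex $(\V L)^{\otimes_A(\bull+1)}\to A$ has an $A$-linear contraction, given by inserting $1$ as the first factor. The Hopf-Galois map identifies its terms with the modules induced from the $A$-modules $(\V L)^{\otimes_An}$. It is thus a relatively projective resolution, and $HH_\bull(\V L,M)$ is the relative $\Tor$. If $\V L$ is flat over $A$, this resolution is flat over $\V L$.
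\end{proof}

For projective $L$ and $M=A$ with a flat right connection, this is the periodic statement of \cite[Thm.~3.13]{KP}. The proof above does not use the Poincar\'e-Birkhoff-Witt theorem, and puts no condition on $L$ or $M$.

\subsection{Connected Hopf algebras}
Theorem \ref{swap} also has consequences when there is no (co)commutativity. A Hopf algebra with a character whose twisted antipode is involutive is a Hopf algebroid over the ground field in the sense of \cite{KP}.

\begin{proposition}
Let $\calH$ be such a Hopf algebra over an algebraically closed field $k$ of characteristic zero. If $\calH$ is connected and of finite Gelfand-Kirillov dimension, then $\chi:HP^\bull(\calH)\to HP_\bull(\calH)$ is an isomorphism.
\end{proposition}

\begin{proof}
By Zhuang \cite[\S6]{Zh}, the graded algebra $\gr\calH$ of the coradical filtration is a polynomial ring in finitely many variables, say $r$. The induced increasing filtration $G_p$ of $C_\bull(\calH)=\calH^{\otimes\bull}$ is exhaustive and consists of cyclic submodules. As $N^n\cong(\calH/k)^{\otimes n}$, we have $G_pN^n=0$ for $n>p$. The associated graded complex of $(N,b)$ computes $\Tor^{\gr\calH}_\bull(k,k)$. Hence no $G_pN$ has $b$-homology above degree $r$.

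Let $W=W^{r+1}N$, in the notation of the proof of Theorem \ref{hodge}. This mixed subcomplex is the union of the bounded $b$-acyclic mixed complexes $W^{r+1}G_pN$. Therefore $\bigoplus_nW^n$ is acyclic for $b+B$, where $W^n$ here denotes the part of degree $n$. So is $\prod_nW^n$, because $W$ is $b$-acyclic. Since $N/W$ is bounded, its sum and product agree. The claim follows from Theorem \ref{swap}.
\end{proof}

\subsection{Counterexamples}
We finally show that characteristic zero is needed in parts {\it ii}) and {\it iii}) of Theorem \ref{main}, and that the derived functors in {\it ii}) cannot be replaced by ordinary ones.

\begin{example}[Positive characteristic]
Let $\ell$ be a prime and $\calH=\F_\ell[x]$ with $x$ primitive. This Hopf algebra is commutative, cocommutative, connected and of finite type, so both halves of Proposition \ref{split} apply.

The groups $HH_n(\calH)$ are one-dimensional for $n=0,1$ and zero otherwise. Hence every $HC_n(\calH)$ and $HP_n(\calH)$ is one-dimensional. On the other hand, the primitive elements $x,x^\ell,x^{\ell^2},\ldots$ are independent in $HH^1(\calH)$ and in $HH^1(\widehat\calH)$. In particular $HP^1(\calH)$ is infinite-dimensional. So both formulae in {\it iii}) fail.

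Now let $Y$ be as in \S\ref{comm}, and $p\geq\ell$. By Lemma \ref{adic}, $Z=Y_{\leq p}$ is the direct summand of $Y$ formed by the polynomials of degree $\leq p$. If $P_\bull\to Z$ is a free resolution, the product total complex of $(N(P_\bull),\beta)$ maps quasi-isomorphically onto $N(Z)$. This map factors through $K_{(p)}$, as $Z$ has degree $\leq p$. Thus $\bH^1_{(p)}(Z)$ surjects onto $HH^1(Z)$, which contains $x$ and $x^\ell$. It follows that
\[
\dim\bH^1_{(p)}(\calH)\geq2>\dim HC_{2p-1}(\calH),
\]
and the spectral sequence in {\it ii}) does not degenerate.
\end{example}

\begin{example}[The ordinary completion]
Gabber constructed a non-reduced $\Q$-algebra $A$ with $\Omega^1_{A/\Q}=0$, see \cite[Thm.~2.2]{MS}. Choose $x\neq0$ with $x^2=0$, and put $A'=A/(x)$. For the pair groupoids of $A$ and $A'$, the ideals $I(S)$ are idempotent, since $I(S)/I(S)^2$ is a sum of copies of $\Omega^1$. So $\widehat Y$ is constant.

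A natural isomorphism as in {\it iii}) for all commutative Hopf algebroids would thus identify $HP_0(A)\to HP_0(A')$ with $A\to A'$. But the first map is bijective by Goodwillie's theorem on nilpotent ideals \cite{Go}, and the second is not.
\end{example}

\begin{example}[The ordinary connected part]
Let $k=A=\Q[z]$ and $\calH=k[x,(1+zx)^{-1}]$, with
\[
\Delta x=x\otimes1+1\otimes x+z\,x\otimes x.
\]
This Hopf algebra is commutative, cocommutative and torsion-free. After inverting $z$, it becomes the group algebra of the infinite cyclic group generated by $1+zx$.

We claim that $\bigcup_pX_{\leq p}$ is the constant functor $k$. It suffices to check this after inverting $z$. Then an element $y\in X([r])$ is a linear combination $\sum c_\gamma\gamma$ of $r$-tuples $\gamma=(\gamma_j)_{j<r}$ of group elements. Suppose that a nontrivial $\gamma$ occurs, and let $U$ be maximal among the supports that occur. For any $m\geq1$, let $f:[n]\to[r]$, with $n=m|U|$, send $n$ to $r$ and take each value in $U$ exactly $m$ times. Up to the order of the factors,
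\[
X(f\pi_n)y=\sum_{\operatorname{supp}\gamma=U}c_\gamma\bigotimes_{j\in U}(\gamma_j-1)^{\otimes m}\neq0,
\]
which proves the claim.

The underived formula would therefore give $HP^0(\calH)\cong k$. However, $\beta x=-z\,x\otimes x$, so $x\otimes x$ is a cocycle whose class is killed by $z$. If $x\otimes x=\beta y$, then $x+zy$ is primitive and hence zero, which is impossible as $x\notin z\calH$. So $HH^2(\calH)$ has nonzero torsion, and by Proposition \ref{split} the same is true of $HP^0(\calH)$.
\end{example}

\end{document}
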